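\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\So}{\mathbb{S}_{\Omega}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\prl}{(\mathbf{P}_{\lambda})}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[The global branch of entropy maximizers]{A short proof of Bartolucci's theorem on the global branch of entropy maximizers in Onsager's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

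\begin{abstract}
On domains of second kind, Bartolucci gave conditions under which the maximizers of Onsager's microcanonical variational principle form a global analytic branch, along which the entropy is first concave and then convex. We give a short proof. If the mean field equation and the energy constraint are solved together, non degeneracy makes the linearization invertible, also at the turning points. One quadratic identity then gives the sign of the specific heat, and the connectedness of the set of maximizers replaces all compactness arguments. The starshapedness of the domain and the two spectral hypotheses of the original theorem are not needed. We also show that one of these hypotheses always fails at large energies.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction.}

Let $\om\subset\R^2$ be a smooth, bounded and connected domain. In Onsager's description of two-dimensional turbulence \cite{On}, the equilibrium vorticity maximizes the entropy at fixed energy, and its stream function solves the mean field equation $\prl$ below. On domains of second kind the multiplier $\lm$ goes beyond $8\pi$ and the entropy is not concave \cite{clmp2}. Under suitable hypotheses, Bartolucci \cite{B} determined the whole branch of maximizers and the shape of the entropy in this regime. Our purpose is to give a short proof of his result, which also removes three of its hypotheses.

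\medskip

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+\gamma(x,y)$ be the Dirichlet Green function of $\om$, and let $G[f]=\ino G(\cdot,y)f(y)\,dy$. The entropy and the energy of a probability density $\rho$ on $\om$ are
$$
\mathfrak S(\rho)=-\ino\rho\log\rho,\qquad \En(\rho)=\frac12\ino\rho\,G[\rho],
$$
and the Microcanonical Variational Principle is
$$
S(E)=\sup\{\mathfrak S(\rho)\,:\,\En(\rho)=E\},\qquad E>0.\eqno{\mathbf{(MVP)}}
$$
Its Euler--Lagrange equation is
$$
-\Delta\psi=\rho_\lm(\psi):=\frac{e^{\lm\psi}}{\ino e^{\lm\psi}}\quad\mbox{in }\om,\qquad\psi=0\quad\mbox{on }\partial\om.\eqno{\prl}
$$
Fix $\alpha\in(0,1)$. A \emph{solution} is a pair $p=(\lm,\psi)\in X:=\R\times C^{2,\alpha}_0(\overline\om)$ which satisfies $\prl$. Its density is $\rho=\rho_\lm(\psi)$ and its energy is $\En(p):=\En(\rho)=\frac12\ino|\nabla\psi|^2$. We call $p$ a \emph{maximizer} if $\rho$ solves the {\bf (MVP)} at that energy, and we write $\So\subset X$ for the set of maximizers. Let $p_0=(0,G[|\om|^{-1}])$ and $E_0=\En(p_0)$. By Jensen's inequality, $p_0$ is the only maximizer of energy $E_0$.

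Two facts are taken from Caglioti, Lions, Marchioro and Pulvirenti \cite{clmp2}. The second one enters only in section \ref{sec7}.

\smallskip
\noindent{\bf (MVP1)} For every $E>0$ the supremum $S(E)$ is attained, and each density attaining it is the density of a solution.

\smallskip
\noindent{\bf (MVP2)} If $\rho_n$ are the densities of maximizers whose energies tend to $+\infty$, then a subsequence converges weakly to $\delta_{x_0}$, for some $x_0\in\om$.

\begin{definition}
The domain $\om$ is of {\bf second kind} if $\prl$ is solvable for $\lm=8\pi$.
\end{definition}

Given a solution with density $\rho$, we put
$$
\langle\varphi,\xi\rangle=\ino\rho\,\varphi\,\xi,\qquad\|\varphi\|^2=\langle\varphi,\varphi\rangle,\qquad[\varphi]_0=\varphi-\ino\rho\,\varphi.
$$
As in \cite{B}, we denote by $\sg_1\leq\sg_2\leq\cdots$ the eigenvalues of the linearized problem
\begin{equation}\label{eig}
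-\Delta\phi-\lm\rho[\phi]_0=\sg\rho[\phi]_0,\qquad\phi\in H^1_0(\om).
\end{equation}
The range $\lm\leq8\pi$ is well understood. For existence below $8\pi$ see \cite{clmp1}. The rest of the next statement is due to Suzuki \cite{suz} and Chang, Chen and Lin \cite{CCL} if $\om$ is simply connected, and to Bartolucci and Lin \cite[Theorem 1.2]{BL} otherwise.

\begin{theoremA}
If $\om$ is of second kind, then $\prl$ has exactly one solution for each $\lm\in[0,8\pi]$, and $\sg_1>0$ at this solution.
\end{theoremA}

Let $E_{8\pi}$ be the energy of the solution with $\lm=8\pi$. Let $[0,\lm_*)\ni\lm\mapsto(\lm,\psi_\lm)$ be the maximal continuous curve of solutions along which $\sg_1>0$, and set
$$
\mathcal G_{\lm_*}=\{(\lm,\psi_\lm):0<\lm<\lm_*\},\quad E^{(+)}(\lm)=\En(\lm,\psi_\lm),\quad E_*=\lim_{\lm\nearrow\lm_*}E^{(+)}(\lm).
$$
That these objects are well defined is checked in section \ref{sec5}. A prime will always mean $d/dE$. We begin with \cite[Theorem 1.5]{B}, whose last part is proved there for strictly starshaped domains. (All references to \cite{B} follow the arXiv version.)

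\begin{theorem}\label{thm1}
Let $\om$ be of second kind.

\noindent$(i)$ We have $\lm_*>8\pi$ and $E_*>E_{8\pi}$, and $E^{(+)}$ is analytic with positive derivative.

\noindent If moreover $\So$ is pathwise connected, then:

\noindent$(ii)$ $\mathcal G_{\lm_*}\subset\So$. The inverse $\lm(E)$ of $E^{(+)}$ is analytic, and $S'=-\lm<0$ and $S''=-\lm'<0$ in $(E_0,E_*)$.

\noindent$(iii)$ $E_*$ and $\lm_*$ are finite. As $\lm\nearrow\lm_*$, the pair $(\lm,\psi_\lm)$ converges to a maximizer at which $\sg_1=0$.
\end{theorem}

To go past $E_*$ one uses the second variation of the {\bf (MVP)}. For a solution $(\lm,\psi)$ let
$$
Y=\{\varphi\in L^2(\om):\langle\varphi,1\rangle=0\},\qquad\T=\{\varphi\in Y:\langle\varphi,\psi\rangle=0\},
$$
$$
Q(\varphi,\xi)=\langle\varphi-\lm G[\rho\varphi],\xi\rangle,\qquad Q(\varphi)=Q(\varphi,\varphi)\qquad(\varphi,\xi\in Y).
$$

\begin{definition}
A solution is {\bf non degenerate} if $Q(\varphi)>0$ for all $\varphi\in\T\setminus\{0\}$.
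\end{definition}

For maximizers this is \cite[Definition 1.6]{B}, written with $f=\rho\varphi$. Here is the main result.

\begin{theorem}\label{thm2}
Let $\om$ be of second kind. Assume that $\So$ is pathwise connected and that every maximizer of energy $E\geq E_*$ is non degenerate. Then:

\noindent$(i)$ For each $E>E_0$ there is exactly one maximizer $(\lm(E),\psi(E))$ of energy $E$. It is analytic in $E$, and it runs through $\mathcal G_{\lm_*}$ for $E\in(E_0,E_*)$. Moreover $\lm(E)>8\pi$ for $E>E_{8\pi}$.

\noindent$(ii)$ On $(E_0,+\infty)$,
\begin{equation}\label{signs}
S'=-\lm<0,\qquad S''=-\lm',\qquad\sgn\lm'=\sgn\sg_1.
\end{equation}

\noindent$(iii)$ The critical points of $\lm$ have no finite accumulation point, and the first one is $E_*$. There are $E_d>E_m\geq E_*$ such that $\lm'\geq0$ in $(E_0,E_m]$, with finitely many zeros, and $\lm'<0$ in $(E_m,E_d)$.

\noindent$(iv)$ Suppose that $\sg_1<0$ for $E\geq E_d$. Then $E_m$ is the unique maximum point of $\lm$, $\lm(E)\searrow8\pi$ as $E\to+\infty$, and $S$ is strictly concave in $(E_0,E_m)$ and has $S''>0$ in $(E_m,+\infty)$.

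\noindent$(v)$ Suppose that $\sg_1<0$ for $E>E_*$. Then, in addition, $E_m=E_*$ is the only critical point of $\lm$, and
\begin{equation}\label{convex}
S''<0\quad\mbox{in }(E_0,E_*),\qquad S''>0\quad\mbox{in }(E_*,+\infty).
\end{equation}
\end{theorem}

The proof in \cite{B} follows the branch in $\lm$ and changes parameter at each zero of $\sg_1$, after showing that this eigenvalue is simple. Where $\sg_1<0$, a long estimate on Fourier coefficients keeps the energy increasing. Compactness comes from the Pohozaev identity and blow up analysis. We prescribe the energy from the start and treat $\lm$ as an unknown. Then the zeros of $\sg_1$ are ordinary points of the branch, the monotonicity of the energy is automatic, and no a priori estimate is needed.

The constrained eigenvalues, the idea of parametrizing by the energy and the use of the connectedness of $\So$ all come from \cite{B}, as does the sign rule in \eqref{signs} where $\sg_1$ is positive or about to vanish. Appending a scalar equation in order to pass a fold is a standard device of continuation theory \cite{Ke}. The sign rule is an instance of Poincar\'e's turning point criterion, see Katz \cite{Ka} and Maddocks \cite{Ma}. What is new here is the observation that these tools give the whole theorem under non degeneracy alone.

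Among later works, \cite{BJLY} proves that $S$ is strictly convex at large energies on convex domains of second kind, and \cite{BJ} applies the energy parametrization to the Gel'fand problem. Connectedness and non degeneracy remain hypotheses here, as in \cite{B}. They cannot both be dropped, since $S'$ has jumps on certain dumbbell domains \cite{BCN}.

\subsection{\bf Comparison with the statements of \cite{B}.}
Parts $(i)$--$(iii)$ of Theorem \ref{thm2} contain \cite[Theorem 1.8]{B}. The main theorem of that paper, \cite[Theorem 1.10]{B}, makes the hypotheses of Theorem \ref{thm2} and asks further that $\om$ be strictly starshaped and that each maximizer with $E\geq E_d$ satisfy $\sg_1<0$ and
$$
\mathbf{(H1)}\quad Q(\varphi)\geq\frac{\lm}{\lm+\sg_2}\|\varphi\|^2\ \mbox{ on }\T,\qquad\qquad\mathbf{(H2)}\quad\sg_2\geq\frac14\,\frac{\lm|\sg_1|}{\lm+\sg_1}.
$$
It concludes that the maximizers with $E>E_0$ form an analytic branch, that $S'=-\lm<0$ and $\lm\to(8\pi)^+$, that $E_m=E_*$ is the only critical point of $\lm$, and that \eqref{convex} holds.

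Theorem \ref{thm2} gives these conclusions without starshapedness, {\bf (H1)} or {\bf (H2)}. One point calls for a comment. To get $E_m=E_*$ we assume $\sg_1<0$ for $E>E_*$, and not only for $E\geq E_d$. By \eqref{signs}, this condition is necessary for \eqref{convex}. It is also the one named in the discussion after \cite[Theorem 1.8]{B}, and the proof in \cite[section 7]{B} treats only the case in which the branch turns at $E_*$, where the two conditions coincide. The statement exactly as printed is settled by our last result, which assumes neither connectedness nor non degeneracy.

\begin{proposition}\label{high}
Along any sequence of maximizers whose energies tend to $+\infty$:

\noindent$(i)$ $\lm\to8\pi$;

\noindent$(ii)$ $\limsup\sg_2\leq0$, and {\bf (H1)} fails from some index on.
\end{proposition}

Thus no domain satisfies all the printed hypotheses of \cite[Theorem 1.10]{B}. That statement therefore holds to the letter, including the equality $E_m=E_*$, but it has content only once {\bf (H1)} is removed, as it is in Theorem \ref{thm2}. Finally, Theorem \ref{thm2}$(i)$--$(iii)$ and Proposition \ref{high}$(i)$ give the conclusions of \cite[Theorem 8.1]{B}, where the sign of $\sg_1$ is left free, again without starshapedness, {\bf (H1)} or {\bf (H2)}.

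\medskip

Section \ref{sec2} collects some standard facts. Sections \ref{sec3} and \ref{sec4} contain the local and the global step of the argument. Theorems \ref{thm1} and \ref{thm2} are deduced in sections \ref{sec5} and \ref{sec6}. Section \ref{sec7}, on which they do not depend, proves Proposition \ref{high}. No result of \cite{B} is used.

\section{\bf Preliminary results and notations.}\label{sec2}

Fix a solution. The operator $K\varphi=[G[\rho\varphi]]_0$ is compact, self-adjoint and positive definite on $(Y,\langle\cdot,\cdot\rangle)$. We have $\varphi=(\lm+\sg)K\varphi$ if and only if $\varphi=[\phi]_0$ for a solution $\phi$ of \eqref{eig}, namely $\phi=(\lm+\sg)G[\rho\varphi]$. So $K$ has the eigenvalues $(\lm+\sg_k)^{-1}>0$. Since $Q$ is the form of $I-\lm K$, it is diagonal in the same basis, with eigenvalues $\sg_k/(\lm+\sg_k)$. Hence
\begin{equation}\label{Qsign}
\begin{array}{l}
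\sg_1>0\iff Q\mbox{ is positive definite on }Y,\\[2pt]
\sg_1<0\iff Q\mbox{ takes a negative value on }Y.
\end{array}
\end{equation}
In particular, a solution with $\sg_1>0$ is non degenerate. Also, $\sg_1$ depends continuously on the solution, because
$$
\lm+\sg_1=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\frac{\ino|\nabla\phi|^2}{\min_{c\in\R}\ino\rho(\phi-c)^2}.
$$

The solutions of energy $E$ are the points at which the analytic map
$$
\Phi:X\to C^{\alpha}(\overline\om)\times\R,\qquad\Phi(\lm,\psi)=\Big(-\Delta\psi-\rho_\lm(\psi),\ \frac12\ino|\nabla\psi|^2\Big)
$$
takes the value $(0,E)$. A solution $p$ is called \emph{regular} if $D\Phi(p)$ is an isomorphism. In that case $\Phi$ is an analytic diffeomorphism near $p$, by the analytic inverse function theorem \cite{BT}. So the solutions near $p$ are regular and form one analytic curve, $E\mapsto\Phi^{-1}(0,E)$.

\begin{lemma}\label{lift}
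Let $c_1,c_2$ be continuous curves of solutions, defined on the same interval, with $\En\circ c_1=\En\circ c_2$. If $c_1$ consists of regular solutions and the two curves agree at one time, then $c_1=c_2$.
\end{lemma}

\begin{proof}
The set $\{c_1=c_2\}$ is closed. It is open because $\Phi\circ c_1=\Phi\circ c_2$ and $\Phi$ is injective near each point of $c_1$.
\end{proof}

\section{\bf The energy as a local parameter.}\label{sec3}

\begin{proposition}\label{local}
$(i)$ A non degenerate solution $p$ is regular, and the curve of solutions through $p$ satisfies $\sgn\lm'=\sgn\sg_1$ at $p$.

\noindent$(ii)$ At any regular solution, $\frac{d}{dE}\mathfrak S(\rho)=-\lm$.
\end{proposition}

\begin{proof}
The derivative of $\rho_\lm(\psi)$ in the direction $(\mu,\eta)\in X$ is $\rho\varphi$, where $\varphi=[\mu\psi+\lm\eta]_0\in Y$. Therefore
$$
D\Phi(p)(\mu,\eta)=\Big(-\Delta\eta-\rho\varphi,\ \ino\nabla\psi\cdot\nabla\eta\Big).
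$$
This is a compact perturbation of the isomorphism $(\mu,\eta)\mapsto(-\Delta\eta,\mu)$, so it is an isomorphism as soon as it is injective.

Suppose that $D\Phi(p)(\mu,\eta)=(0,\eps)$ with $\eps\in\R$. Then $\eta=G[\rho\varphi]$, whence $\eps=\ino\psi\rho\varphi$ and $\varphi-\lm K\varphi=\mu[\psi]_0$. In other words,
\begin{equation}\label{key}
\langle\psi,\varphi\rangle=\eps,\qquad Q(\varphi,\xi)=\mu\langle\psi,\xi\rangle\quad\mbox{for all }\xi\in Y.
\end{equation}

$(i)$ If $\eps=0$, then \eqref{key} gives $\varphi\in\T$ and $Q(\varphi)=0$. By non degeneracy $\varphi=0$, so $\eta=0$ and $\mu[\psi]_0=0$. As $\psi$ is not constant, $\mu=0$. Thus $p$ is regular.

The tangent $(\mu,\eta)=(\lm',\psi')$ to the curve through $p$ corresponds to $\eps=1$. Now \eqref{key} shows that $Y=\R\varphi\oplus\T$ and that
\begin{equation}\label{split}
Q(t\varphi+\xi)=\lm'\,t^2+Q(\xi)\qquad\mbox{for all }t\in\R,\ \xi\in\T.
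\end{equation}
Since $Q$ is positive definite on $\T$, it is positive definite on $Y$ exactly when $\lm'>0$, and it takes a negative value exactly when $\lm'<0$. The claim follows from \eqref{Qsign}.

$(ii)$ Again take $\eps=1$. We have $\rho'=\rho\varphi$, $\ino\rho\varphi=0$ and $\log\rho=\lm\psi+\mbox{const}$. Hence
\[
\frac{d}{dE}\mathfrak S(\rho)=-\ino\rho\varphi\,(1+\log\rho)=-\lm\langle\psi,\varphi\rangle=-\lm.\qedhere
\]
\end{proof}

\begin{remark}
The identity \eqref{split} replaces \cite[Lemma 7.2]{B}, the step for which {\bf (H1)} and {\bf (H2)} were introduced. There $Q$ is tested on the projection of the first eigenfunction onto $\T$. Here $Y$ is split along $\varphi=(\log\rho)'$, which is $Q$-orthogonal to $\T$, so nothing is lost.
\end{remark}

\section{\bf Regular arcs consist of entropy maximizers.}\label{sec4}

A \emph{regular arc} is a continuous map $\Gamma:[E_0,b)\to X$, with $E_0<b\leq+\infty$, such that $\Gamma(E_0)=p_0$ and $\Gamma(E)=(\lm(E),\psi(E))$ is a regular solution of energy $E$. A regular arc is analytic, since locally it is $\Phi^{-1}(0,E)$.

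\begin{proposition}\label{global}
Let $\So$ be pathwise connected and let $\Gamma$ be a regular arc.

\noindent$(i)$ Every $\Gamma(E)$ is a maximizer, and $S'=-\lm$ in $(E_0,b)$.

\noindent$(ii)$ If $b<+\infty$, then $\Gamma(E)$ converges to a maximizer as $E\nearrow b$.

\noindent$(iii)$ If $b=+\infty$, then $\Gamma(E)$ is the only maximizer of energy $E$, and $\liminf\limits_{E\to+\infty}\lm(E)\leq8\pi$.
\end{proposition}

\begin{proof}
Let $q$ be any maximizer with $\En(q)>E_0$. Let $c:[0,1]\to\So$ be a path from $p_0$ to $q$, and put $e=\En\circ c$. Recall that $c(t)=p_0$ whenever $e(t)=E_0$. Restarting the path at the last such time, we may assume $e\geq E_0$. By Lemma \ref{lift},
\begin{equation}\label{path}
c(t)=\Gamma(e(t))\qquad\mbox{as long as $e<b$ on }[0,t].
\end{equation}

If $b=+\infty$, this gives $q=\Gamma(\En(q))$. By {\bf (MVP1)} there is a maximizer at every energy, so $\Gamma(E)$ is a maximizer and there is no other one of energy $E$.

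If $b<+\infty$, use {\bf (MVP1)} to choose $q$ of energy $b$, and let $t_1$ be the first time at which $e=b$. For $s<t_1$, each $E\in[e(s),b)$ equals $e(t)$ for some $t\in[s,t_1)$, so that $\Gamma(E)\in c([s,t_1))$ by \eqref{path}. Taking $s=0$ we see that $\Gamma$ lies in $\So$. Letting $s\nearrow t_1$ we see that $\Gamma(E)\to c(t_1)\in\So$.

In both cases $S(E)$ is the entropy of $\Gamma(E)$, and $S'=-\lm$ by Proposition \ref{local}$(ii)$.

It remains to bound the lower limit. Let $\rho_r$ be the uniform density on a small disk $B_r(x_1)\subset\om$, with $x_1$ fixed. Then $\mathfrak S(\rho_r)=\log(\pi r^2)$. By scaling, and by the mean value property of $\gamma$ in each variable, $\En(\rho_r)=-\frac1{4\pi}\log r+\mbox{const}$. So $\mathfrak S(\rho_r)+8\pi\En(\rho_r)$ does not depend on $r$, and we recover the bound $S(E)\geq-8\pi E-C$ of \cite{clmp2} for all large $E$. Since $S'=-\lm$, this excludes $\liminf\lm>8\pi$.
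\end{proof}

\section{\bf The proof of Theorem \ref{thm1}.}\label{sec5}

$(i)$ By \eqref{Qsign} and Proposition \ref{local}, a solution with $\sg_1>0$ is regular and has $\lm'>0$. So the solutions near it form an analytic graph over $\lm$, on which $dE/d\lm>0$ and, by continuity, $\sg_1>0$. It follows that the unique solutions of Theorem A depend continuously on $\lm\in[0,8\pi]$, and that they continue beyond $8\pi$, in a unique way, for as long as $\sg_1>0$. Hence $\lm_*$, $E^{(+)}$ and $E_*$ are well defined and $(i)$ holds.

$(ii)$ Parametrized by the energy, this curve is a regular arc on $[E_0,E_*)$ with $\lm'>0$. Apply Proposition \ref{global}$(i)$.

$(iii)$ Since $\lm(E)\nearrow\lm_*>8\pi$, Proposition \ref{global}$(iii)$ excludes $E_*=+\infty$. By Proposition \ref{global}$(ii)$ the curve converges to a maximizer, and in particular $\lm_*<+\infty$. At the limit we have $\sg_1\geq0$. If $\sg_1$ were positive there, the curve would continue beyond $\lm_*$, as in $(i)$. \qed

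\section{\bf The proof of Theorem \ref{thm2}.}\label{sec6}

$(i)$ By Lemma \ref{lift}, two regular arcs agree where both are defined. Let $\Gamma:[E_0,b)\to X$ be the union of all of them. It contains $\mathcal G_{\lm_*}$, so $b\geq E_*$. Suppose that $b<+\infty$. By Proposition \ref{global}$(ii)$, $\Gamma(E)$ converges to a maximizer of energy $b\geq E_*$. This maximizer is non degenerate by hypothesis, hence regular, and the curve of solutions through it extends $\Gamma$ beyond $b$. This is absurd. Thus $b=+\infty$, and by Proposition \ref{global} the analytic curve $\Gamma$ is the set of all maximizers of energy at least $E_0$.

We know that $\lm(E)>8\pi$ in $(E_{8\pi},E_*)$. By Theorem A, $\lm(E)=8\pi$ only for $E=E_{8\pi}$. By continuity, $\lm(E)>8\pi$ for all $E>E_{8\pi}$.

$(ii)$ We have $\lm>0$ by $(i)$, and $S'=-\lm$ by Proposition \ref{global}$(i)$. Each $\Gamma(E)$ is non degenerate, because $\sg_1>0$ if $E<E_*$ and by hypothesis if $E\geq E_*$. So Proposition \ref{local}$(i)$ gives $\sgn\lm'=\sgn\sg_1$.

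$(iii)$ By Theorem \ref{thm1} and \eqref{signs}, the analytic function $\lm'$ is positive in $[E_0,E_*)$ and vanishes at $E_*$. Hence its zeros do not accumulate at any finite energy. It is negative somewhere, because $\liminf_{E\to+\infty}\lm(E)\leq8\pi<\lm(E_*)$. Then $E_m=\inf\{E:\lm'(E)<0\}$ and any $E_d>E_m$ close enough to $E_m$ have the required properties.

$(iv)$ By $(iii)$ and \eqref{signs}, $\lm$ is strictly increasing in $(E_0,E_m)$ and $\lm'<0$ in $(E_m,+\infty)$. So $\lm$ has a limit at $+\infty$, which is at least $8\pi$ by $(i)$ and at most $8\pi$ by Proposition \ref{global}$(iii)$. The assertions on $S$ follow from $S'=-\lm$.

$(v)$ Now \eqref{signs} gives $\lm'>0$ in $(E_0,E_*)$ and $\lm'<0$ in $(E_*,+\infty)$. Hence $E_m=E_*$ is the only critical point, and \eqref{convex} holds. \qed

\section{\bf The high energy limit. The proof of Proposition \ref{high}.}\label{sec7}

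It is enough to prove the claims along a subsequence of any given sequence. So, by {\bf (MVP2)}, we may assume that $\rho\rightharpoonup\delta_{x_0}$ with $x_0\in\om$. We omit the index of the sequence.

\medskip

$(i)$ We use the symmetrization familiar from the weak formulation of the Euler equations \cite{Sc}. Take $V\in C^\infty_c(\om;\R^2)$ with $V(x)=x-x_0$ near $x_0$. Since $\nabla\rho=\lm\rho\nabla G[\rho]$, an integration by parts gives
$$
\ino\rho\,\operatorname{div}V=-\frac\lm2\ino\ino k(x,y)\rho(x)\rho(y)\,dx\,dy,
$$
where
$$
k(x,y)=-\frac{(V(x)-V(y))\cdot(x-y)}{2\pi|x-y|^2}+V(x)\cdot\nabla_x\gamma(x,y)+V(y)\cdot\nabla_y\gamma(x,y).
$$
The kernel $k$ is bounded on $\om\times\om$ and tends to $-\frac1{2\pi}$ at $(x_0,x_0)$. Therefore $2+o(1)=\lm\left(\frac1{4\pi}+o(1)\right)$, that is, $\lm\to8\pi$.

\medskip

$(ii)$ The reason is that translating a concentrated vortex costs almost nothing, as is known from the spectral analysis of the Gel'fand problem \cite{GG}. We give a direct argument.

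First, $|\nabla\psi|\leq C$ on $\partial\om$. Indeed, let $B\Subset B'\Subset\om$ be disks centred at $x_0$. The function $G[\rho1_B]$ is bounded outside $B'$. For $f=\rho1_{\om\setminus B}$ we have $\|f\|_{L^1}\to0$, so the Brezis--Merle inequality \cite[Theorem 1]{BM},
$$
\ino\exp\big(2\pi\,G[f]/\|f\|_{L^1}\big)\leq2\pi(\operatorname{diam}\om)^2,
$$
shows that $e^{\lm G[f]}$ is bounded in $L^3(\om)$. As $\rho\leq e^{\lm\psi}/|\om|$, the density is bounded in $L^3(\om\setminus B')$. Hence $G[\rho1_{\om\setminus B'}]$ is bounded in $W^{2,3}(\om)\subset C^1(\overline\om)$, while $\nabla G[\rho1_{B'}]$ is clearly bounded on $\partial\om$.

Now let $a$ be a unit vector and $\varphi=\partial_a\psi$. Both $\rho\varphi$ and $\rho\psi\varphi$ are derivatives of functions of $\psi$, which are constant on $\partial\om$. So $\varphi\in\T$. Since $-\Delta\varphi=\lm\rho\varphi$, the function $h=\varphi-\lm G[\rho\varphi]$ is harmonic and equals $\varphi$ on $\partial\om$. By the maximum principle,
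$$
Q(\varphi)=\langle h,\varphi\rangle\leq C\|\varphi\|.
$$
On the other hand, let $m=\min\rho$. This is the boundary value of $\rho$, and $m\to0$ by concentration. We have
$$
\lm\langle\varphi,a\cdot(x-x_0)\rangle=\ino a\cdot(x-x_0)\,\partial_a(\rho-m)=-1+m|\om|\to-1.
$$
Since $\ino\rho|x-x_0|^2\to0$, the Cauchy--Schwarz inequality gives $\|\varphi\|\to+\infty$, uniformly in $a$.

Thus $Q\leq\eps\|\cdot\|^2$ on the two-dimensional space $\{\partial_a\psi:a\in\R^2\}\subset\T$, with $\eps\to0$. By the min-max principle, the second eigenvalue of $Q$ satisfies $\sg_2/(\lm+\sg_2)\leq\eps$. Hence $\limsup\sg_2\leq0$ and $\lm/(\lm+\sg_2)\geq1-\eps$. Testing {\bf (H1)} with $\varphi$ would give $1-\eps\leq\eps$, which is false once $\eps<\frac12$. \qed

\end{document}
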